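\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Complete local gauge invariants of minimal order for cosmological perturbations in affine gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gauge freedom of linear perturbations of a homogeneous and isotropic affine connection, with torsion, any spatial curvature and no metric. We classify the symmetries of these backgrounds, whose number is \(6\), \(7\), \(8\), \(10\), \(11\), \(15\), \(16\) or \(20\). For every background we construct local gauge invariants which, on an open dense set of times, vanish only on pure gauge perturbations. Three derivatives of the perturbation always suffice, and they are necessary on exactly three families of backgrounds. The minimal number of derivatives is one on generic backgrounds with torsion, and two on generic torsion-free ones. For analytic backgrounds the invariants are complete on the whole spacetime, including the times at which the geometry degenerates. For smooth backgrounds this can fail for local invariants of every order.
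\end{abstract}

\maketitle

\section{Introduction}

Cosmology describes the Universe by a homogeneous and isotropic background, and its structures by small departures from that background. Part of any such departure is only a change of coordinates. In General Relativity this part is usually removed with the Bardeen variables \cite{Bardeen}.

In affine models of gravity \cite{review} the field to be perturbed is a connection. Castillo-Felisola, Gannouji, Morocho-L\'opez and Rozas-Rojas \cite{CGMR} gave the Helmholtz decomposition of its \(64\) components and their transformation rules. They identified \(24\) invariant components and counted \(165\) gauges, but did not form invariants from the other \(40\) components. Gauge-invariant formalisms exist for metric-affine \cite{Aoki} and general teleparallel gravity \cite{HH}, where a metric is available. All these variables are nonlocal, since a Helmholtz decomposition inverts the spatial Laplacian.

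A \emph{local} gauge invariant is a linear differential operator that vanishes on pure gauge perturbations. A set of them is \emph{complete} if every perturbation on which it vanishes is locally pure gauge. Complete sets are known for metric perturbations of cosmological spacetimes \cite{FHH,CDK,FHK,Khavkine} and of the Kerr black hole \cite{AB,AABKW}. The most general result is due to Khavkine \cite{Khavkine}, whose procedure yields a complete set for any gauge transformation of regular finite type. The existence of such a set on a regular region is therefore known. That procedure takes the symmetries of the background as input, does not minimise the differential order, and does not cover points where regularity fails. The question of minimality was raised in Ref.~\cite{AABKW}. The symmetries have been studied for metric connections \cite{Maartens,McNutt}, but we know of no classification for the general cosmological connection.

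This paper treats these three points for all cosmological connections, without using field equations.
\begin{enumerate}
\item The symmetries are classified in Tab.~\ref{tab:sym}.
\item The least order \(m_*\) of a complete set is at most three. It equals three exactly on the families (F1)--(F3) of Sec.~\ref{sec:types}. Generically it is one with torsion and two without (Sec.~\ref{sec:summary}).
\item On an analytic background, a smooth perturbation is pure gauge on the whole spacetime if and only if our invariants vanish. No regularity is assumed (Sec.~\ref{sec:global}).
\end{enumerate}

We first recall the geometrical tools, and then apply them to the background. Next we construct the invariants, prove their completeness and minimality, and write them out in the generic cases. One class of backgrounds needs a separate calculation, which is given in the Appendix.

\section{Brief review of Killing transport}

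This section adapts standard material \cite{Kostant,Nomizu,Khavkine}. We split the background connection \(\Gamma_\mu{}^\lambda{}_\nu\) into its skew part \(T\) (half the torsion) and its symmetric part. The latter has covariant derivative \(\nabla\) and curvature \([\nabla_\mu,\nabla_\nu]V^\lambda=R_{\mu\nu}{}^\lambda{}_\rho V^\rho\). As in Ref.~\cite{CGMR}, a perturbation is written \(C=\Sigma+\Lambda\), with \(\Sigma\) symmetric and \(\Lambda\) skew. Denoting linearisation by \(\delta\), we have \(\delta T=\Lambda\) and \(\delta R_{\mu\nu}=\nabla_\mu\Sigma_\nu-\nabla_\nu\Sigma_\mu\). The perturbation is pure gauge if \(C=\pounds_\xi\Gamma\), that is,
\begin{equation}
\Sigma_\mu{}^\lambda{}_\nu=\nabla_\mu\nabla_\nu\xi^\lambda+\xi^\sigma R_{\sigma\mu}{}^\lambda{}_\nu,
\qquad \Lambda=\pounds_\xi T .
\label{eq:gauge}
\end{equation}
Solutions of \(\pounds_\xi\Gamma=0\) are the (affine) Killing fields.

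The first jet of \(\xi\) at a point is the pair \(z=(\xi,A)\), with \(A_\mu{}^\lambda=\nabla_\mu\xi^\lambda\). Such pairs form a bundle \(E\) of rank \(20\). The Lie derivative of a tensor \(J\) depends only on the jet, so we write
\[
\pounds_zJ=\xi^\sigma\nabla_\sigma J+A\cdot J ,
\]
where \(A\) acts on vectors by \((A\cdot V)^\lambda=-V^\sigma A_\sigma{}^\lambda\) and on other tensors as a derivation. Killing transport is the connection on \(E\) given by
\begin{equation}
\DD_\mu z=\big(\nabla_\mu\xi^\lambda-A_\mu{}^\lambda,\ \nabla_\mu A+\xi^\sigma R_{\sigma\mu}\big).
\end{equation}
The first of Eqs.~\eqref{eq:gauge} is equivalent to \(\DD z=(0,\Sigma)\). For any section \(z\) of \(E\),
\begin{align}
\nabla_\mu(\pounds_zJ)&=(\pounds_z\nabla J)_\mu+\pounds_{\DD_\mu z}J, \label{eq:leibniz}\\
[\DD_\mu,\DD_\nu]z&=(0,\pounds_zR_{\mu\nu}). \label{eq:curv}
\end{align}
The first identity follows on expanding and using \([\nabla_\mu,\nabla_\sigma]J=R_{\sigma\mu}\cdot J\). The second follows from the two Bianchi identities.

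As in the Cartan--Karlhede method \cite{Karlhede}, we collect the tensors that contain at most \(m\) derivatives of the connection,
\begin{equation}
\JJ_m=(T,\nabla T,\dots,\nabla^mT;\ R,\dots,\nabla^{m-1}R),
\qquad V_m=\{z:\pounds_z\JJ_m=0\}.
\end{equation}
The spaces \(V_m\) decrease with \(m\), and all contain the space \(\KK\) of jets of Killing fields. Suppose that \(V_m=V_{m+1}\) has constant rank, with \(m\ge1\). Then \(\DD\) preserves \(V_m\) by Eq.~\eqref{eq:leibniz}, and is flat on it by Eq.~\eqref{eq:curv}. Hence \(V_m=\KK\). This is Nomizu's stabilisation argument.

\section{Cosmological principle and geometrical objects}

\subsection{The background}

Let \(M=I\times\mathbb S_\kappa\), where \(I\) is an interval and \(\mathbb S_\kappa\) is the simply connected three-dimensional space of constant curvature \(\kappa\). Its metric, volume form, connection and derivative are \(s_{ij}\), \(\varepsilon_{ijk}\), \(\gamma\) and \(D_i\), and \(s\) moves spatial indices. The general homogeneous and isotropic connection has five functions of time \cite{Hohmann,CGMR}. We remove \(\Gamma_t{}^t{}_t\) by choosing \(t\) to be an affine parameter, which leaves
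\begin{equation}
\begin{gathered}
\Gamma_i{}^t{}_j=g\,s_{ij},\qquad \Gamma_{(t}{}^i{}_{j)}=h\,\delta^i_j,\qquad
\Gamma_{(i}{}^k{}_{j)}=\gamma_i{}^k{}_j,\\
T_t{}^i{}_j=-p\,\delta^i_j,\qquad T_i{}^k{}_j=q\,\varepsilon_i{}^k{}_j .
\end{gathered}
\end{equation}
The trace of \(T\) is proportional to \(\mathcal A=p\,\dd t\). Its trace-free part \(Q\) is the term in \(q\). We define
\begin{equation}
b=\dot h+h^2,\qquad c=\kappa+gh,\qquad w=\dot g-2gh-\kappa,\qquad \chi=gb-hc .
\end{equation}
The nonzero curvature components are then
\begin{equation}
R_{ti}{}^t{}_j=(w+c)s_{ij},\qquad R_{ti}{}^j{}_t=b\,\delta^j_i,\qquad
R_{ij}{}^k{}_l=c\,(\delta^k_is_{jl}-\delta^k_js_{il}).
\end{equation}
Put \(P_{\nu\rho}=\frac13R_{\lambda\nu}{}^\lambda{}_\rho\) and \(W_{\mu\nu}{}^\lambda{}_\rho=R_{\mu\nu}{}^\lambda{}_\rho-\delta^\lambda_\mu P_{\nu\rho}+\delta^\lambda_\nu P_{\mu\rho}\). On the background,
\begin{equation}
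P=-b\,\dd t^2+\big(c+\tfrac w3\big)s,\qquad
W_{ti}{}^t{}_j=\tfrac23w\,s_{ij},\qquad
W_{ij}{}^k{}_l=-\tfrac w3(\delta^k_is_{jl}-\delta^k_js_{il}),
\end{equation}
and \(\nabla\mathcal A=\dot p\,\dd t^2-pg\,s\). When \(w\equiv0\), the tensor \(F=\nabla P\) is totally symmetric, and
\begin{equation}
F_{ttt}=-\dot b,\qquad F_{tij}=\chi\,s_{ij},\qquad \dot c=gb+hc,\qquad \dot\chi=g\dot b .
\label{eq:F}
\end{equation}

Our arguments involve finitely many polynomials in \(\kappa,g,h,p,q\) and their derivatives, including the minors that fix the ranks of the spaces we use. An interval is \emph{regular} if each of them either vanishes identically or has no zero on it. Regular intervals cover an open dense part of \(I\). For an analytic background they omit only a discrete set of times.

Until Sec.~\ref{sec:global} we work on a regular slab, the product of a regular interval with \(\mathbb S_\kappa\). There ``\(=0\)'' means identically zero, and ``\(\neq0\)'' means nowhere zero.

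\subsection{Action of coordinate transformations}

Write \(\xi=\alpha\,\partial_t+X^i\partial_i\). Let \(\KK_0\) be spanned by the jets of the six isometries of \(\mathbb S_\kappa\). Modulo \(\KK_0\), a jet is given by the \(14\) quantities
\begin{equation}
\alpha,\qquad \alpha_1=\partial_t\alpha,\qquad u_i=D_i\alpha,\qquad v^i=\dot X^i,\qquad
D_{(i}X_{j)}=\theta\,s_{ij}+e_{ij},
\label{eq:jet}
\end{equation}
where \(e_{ij}\) is traceless. We set \(N_m=V_m/\KK_0\), and call a jet \emph{split} if \(u=v=e=0\).

A homogeneous and isotropic tensor is a sum of terms, each a coefficient \(\phi(t)\) times a product of \(\dd t\), \(\partial_t\), \(s\) and \(\varepsilon\). A term has \emph{weight} \((n_t,n_s)\), where \(n_t\) and \(n_s\) count its lower minus its upper indices, temporal and spatial respectively. A split jet acts by replacing each coefficient with
\begin{equation}
\ell\phi=\alpha\dot\phi+(n_t\alpha_1+n_s\theta)\phi .
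\end{equation}
The weights are \((1,0)\) for \(h\) and \(p\), \((-1,2)\) for \(g\), \((0,1)\) for \(q\), \((2,0)\) for \(b\), \((0,2)\) for \(\kappa,c,w\), and \((1,2)\) for \(\chi\). A time derivative raises \(n_t\) by one, and \(\ell\) obeys the Leibniz rule.

Let \(\alpha(t)\) be affine and let \(\theta\) be a constant with \(\theta\kappa=0\). The field \(\alpha\,\partial_t+\theta x^i\partial_i\), with Cartesian \(x^i\) if \(\theta\ne0\), changes \(g,h,p,q\) by \(\ell g,\ell h,\ell p,\ell q\). It is therefore a Killing field exactly when
\begin{equation}
\ddot\alpha=\dot\theta=0,\qquad \ell\kappa=\ell g=\ell h=\ell p=\ell q=0 .
\label{eq:selfsim}
\end{equation}

For a general jet, the coordinate formula for the Lie derivative gives
\begin{gather}
(\pounds_zQ)_i{}^t{}_j=-q\,\varepsilon_i{}^k{}_ju_k,\qquad
(\pounds_zQ)_t{}^k{}_j=q\,\varepsilon_i{}^k{}_jv^i,\qquad
(\pounds_zQ)_i{}^k{}_j=(\ell q)\,\varepsilon_i{}^k{}_j-2q\,\varepsilon_{ilj}e^{lk},
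\label{eq:LQ}\\
(\pounds_zW)_{ij}{}^t{}_l=w(u_is_{jl}-u_js_{il}),\qquad
(\pounds_zW)_{ti}{}^t{}_t=\tfrac23wv_i,\qquad
(\pounds_zW)_{ti}{}^t{}_j=\tfrac23\big[(\ell w)s_{ij}+2we_{ij}\big].
\label{eq:LW}
\end{gather}
Similarly \((\pounds_z\mathcal A)_i=pu_i\), and for a tensor \(B=\phi_1\dd t^2+\phi_2s\),
\begin{equation}
(\pounds_zB)_{tt}=\ell\phi_1,\qquad (\pounds_zB)_{ti}=\phi_1u_i+\phi_2v_i,\qquad
(\pounds_zB)_{ij}=(\ell\phi_2)s_{ij}+2\phi_2e_{ij}.
\label{eq:LB}
\end{equation}
When \(w=0\) we also have \((\pounds_zF)_{ijk}=3\chi\,u_{(i}s_{jk)}\).

Covariant derivatives of a homogeneous and isotropic tensor \(J\) are algebraic. The derivative \(\nabla_t\) replaces \(\phi\) by \(\dot\phi-n_sh\phi\). For \(\nabla_k\), use the isometry with \(X=\partial_k\) and \(DX=0\) at the point. It has \(\nabla_i\xi^t=gs_{ik}\) and \(\nabla_t\xi^j=h\delta^j_k\), and it preserves \(J\). Hence
\begin{equation}
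\nabla_kJ=-\pounds_{[g,h]_k}J,
\label{eq:spatial}
\end{equation}
where \([x,y]_k\) is the jet whose only nonzero entries in Eq.~\eqref{eq:jet} are \(u_i=x\,s_{ik}\) and \(v^j=y\,\delta^j_k\). If \(z\) is split and \(\pounds_zJ=0\), then \(\ell\) annihilates the coefficients of \(J\), and so
\begin{equation}
(\pounds_z\nabla J)_k=-\pounds_{[\ell g,\ell h]_k}J .
\label{eq:key}
\end{equation}

\subsection{Types of background}
\label{sec:types}

Equations \eqref{eq:LQ}--\eqref{eq:LB} show that
\begin{itemize}
\item \(N_0\) consists of split jets if \(q\ne0\);
\item \(N_1\) consists of split jets if \(w\ne0\) (use \(W\)) or if \(gp\ne0\) (use \(\mathcal A\) and \(\nabla\mathcal A\));
\item \(N_2\) consists of split jets if \(w=p=q=0\) and \(\chi\neq0\) (use \(P\) and \(F\)).
\end{itemize}
In the last case \(g\ne0\) and \(c\ne0\), because either \(g=0\) or \(c=0\) would force \(\chi=0\). We call all these backgrounds \emph{split}. They satisfy \((\kappa,g,q)\ne0\).

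Every other background has \(w=q=0\). If \(g=0\), then \(\kappa=0\), and we call the background \emph{Newtonian} when \((b,p)\ne0\). What remains is either flat and torsion-free, or has \(g\ne0\) and \(p=\chi=0\), so that \(F=0\) by Eq.~\eqref{eq:F}. These last backgrounds have \(T=0\) and \(\nabla R=0\), and we call them \emph{symmetric}.

Three families will be exceptional:
\begin{itemize}
\item[(F1)] \(w=p=q=0\) and \(\chi\ne0\), with either \(\kappa=0\) or \(bc^2/\chi^2\) not constant.
\item[(F2)] \(\kappa=h=p=0\), exactly one of \(g,q\) is nonzero, and this function \(\psi\) has \(\dot\psi\ne0\) and \(\psi\ddot\psi/\dot\psi^2\) not constant.
\item[(F3)] \(\kappa=g=p=q=0\) and \(b\ne0\), with \(\dot b^2/b^3\) not constant.
\end{itemize}

\subsection{Symmetries}
\label{sec:sym}

Let \(d\) be the rank of \(\KK\), which is the number of independent Killing fields.

\subsubsection{Symmetric backgrounds}

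Here \(V_1=V_2=\KK\). This space consists of all \((\xi,A)\) with \(A\cdot P=0\). If \(P\ne0\), then \(g\ne0\), and \(\chi=0\) forces \(c\ne0\). So \(P\) has rank \(0\), \(3\) or \(4\), which gives \(d=20\), \(11\) or \(10\). Rank three means \(b=h=0\) and \(\dot g=\kappa\ne0\).

\subsubsection{Newtonian backgrounds}

Here \(\dd t\) is parallel, and \(\JJ_m\) is equivalent to the tensors \(\phi\,\dd t^{n}\) with \(\phi=p,\dots,p^{(m)},b,\dots,b^{(m-1)}\). For \(m\ge1\), the space \(N_m\) is defined by \(u=0\) and \(\ell\phi=0\). The nine components \(v,e,\theta\) are free.

Put \(U=1/p\) if \(p\neq0\), and \(U=|b|^{-1/2}\) otherwise. The condition \(\ell U=0\) makes \((\alpha,\alpha_1)\) proportional to \((U,\dot U)\). For \(\alpha\neq0\), the remaining conditions of \(N_1\) (if \(p\ne0\)) or of \(N_2\) (if \(p=0\)) say that \(\dot U\) and \(U^2b\) are constant.

If both are constant, every \(\phi\) is a constant times a power of \(U\), so \(N_1=N_2\) and \(d=16\). Otherwise \(\alpha=\alpha_1=0\) and \(d=15\). Thus \(V_2=\KK\) always, and \(V_1=\KK\) except when \(p=0\) and \(d=15\), which is (F3).

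\subsubsection{Split backgrounds}

Let \(Z_m\) be the space of split jets in \(N_m\) with \(\ell g=\ell h=0\). Since \(N_2\) is split, no nonzero jet \([x,y]_k\) lies in \(V_2\). Equation \eqref{eq:key} then gives \(\KK/\KK_0\subset Z_2\subset Z_1\). We show that
\begin{equation}
Z_2=\KK/\KK_0\ \text{ always},\qquad Z_1=\KK/\KK_0\ \text{ outside (F2)}.
\label{eq:Z}
\end{equation}

A jet in \(Z_1\) annihilates \(g\), \(h\) and the coefficients \(b,c,w,p,q,\dot p,\dot q-hq\) of \(\JJ_1\). It therefore annihilates \(\kappa,g,h,p,q\) and their first derivatives. Suppose that we can form nonzero rational functions \(U\) and \(Y\) of \(\kappa,g,h,p,q\), of weights \((-1,0)\) and \((0,2)\). Then \(\ell U=\ell Y=0\) makes the jet a multiple of
\begin{equation}
(\alpha,\alpha_1,\theta)=\big(U,\ \dot U,\ -U\dot Y/2Y\big).
\label{eq:z0}
\end{equation}
If \(Z_1\ne0\), this jet also annihilates \(\dot U\) and \(U\dot Y/Y\). These have weight zero, so they are constant. Hence Eq.~\eqref{eq:selfsim} holds, and the jet comes from a Killing field. In this situation \(d\le7\).

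If \(p\ne0\) or \(h\ne0\), take \(U=1/p\) or \(1/h\), and let \(Y\) be a nonzero one of \(\kappa,q^2,g/U\). If \(p=h=0\), \(g\ne0\) and \((\kappa,q)\ne0\), take \(Y=\kappa\) or \(q^2\), and \(U=g/Y\). Three cases remain.
\begin{enumerate}
\item If \(g=h=p=\dot q=0\), then \(Z_1=\{\theta=0\}\). It is realised by \(\partial_t\) and \(t\partial_t\), so \(d=8\).
\item If \(g=h=p=0\) and \(\kappa\dot q\ne0\), then \(\ell\kappa=\ell q=\ell\dot q=0\) gives \(Z_1=0\).
\item Otherwise \(\kappa=h=p=0\), and exactly one of \(g,q\) is nonzero. Call it \(\psi\); it has \(\dot\psi\ne0\). The coefficients of \(\JJ_2\) are \(q,\dot q,\ddot q\), or else \(\dot g,\ddot g,g\dot g\). So \(Z_1\) is the line \(\ell\psi=\ell\dot\psi=0\), and \(Z_2=N_2\) is cut out of it by \(\ell\ddot\psi=0\). Take \(U=\psi/\dot\psi\), with \(Y=q^2\) or \(\dot g\). The line \(Z_1\) is spanned by the jet \eqref{eq:z0}, whose \(\theta\) is \(-1\) or \((\dot U-1)/2\). It lies in \(Z_2\) exactly when \(\dot U=1-\psi\ddot\psi/\dot\psi^2\) is constant, and it is then Killing. If not, \(N_2=0\) and we are in (F2).
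\end{enumerate}
This proves Eq.~\eqref{eq:Z} and completes the classification, which is summarised in Tab.~\ref{tab:sym}.

\begin{table}[htbp]
\caption{\label{tab:sym}Number \(d\) of Killing fields of a cosmological connection.}
\begin{tabular}{c|l}
\(d\) & Background\\ \hline
\(20\) & \(b=c=w=p=q=0\)\\
\(16\) & \(\kappa=g=q=0\), \((b,p)\ne0\), with \(Up\) and \(U^2b\) constant for some affine \(U(t)\ne0\)\\
\(15\) & any other background with \(\kappa=g=q=0\), \((b,p)\ne0\)\\
\(11\) & \(h=p=q=0\), \(\dot g=\kappa\ne0\)\\
\(10\) & \(w=p=q=\chi=0\), \(bc\ne0\)\\
\(8\) & \(g=h=p=\dot q=0\), \((\kappa,q)\ne0\)\\
\(7\) & none of the above, and Eq.~\eqref{eq:selfsim} has a nonzero solution\\
\(6\) & all others
\end{tabular}
\end{table}

\section{Analysis of perturbations}

\subsection{The invariants}
\label{sec:inv}

The linearisation \(\delta\JJ_m[C]\) is a differential operator of order at most \(m\). On a pure gauge perturbation it equals \(\pounds_z\JJ_m\), where \(z\) is the jet of \(\xi\) \cite{SW}. Let \(\mathsf M_m\) be the matrix of \(z\mapsto\pounds_z\JJ_m\) at a point, and let \(r_m\) be its rank on the slab. We define
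\begin{equation}
\II_m[C]=\text{the minors of size } r_m+1 \text{ of the matrix }\big(\mathsf M_m\,\big|\,\delta\JJ_m[C]\big).
\label{eq:I}
\end{equation}
These are local gauge invariants of order at most \(m\). Their coefficients are polynomial in the background functions and their derivatives. They vanish at a point exactly when \(\delta\JJ_m[C]=\pounds_z\JJ_m\) there for some jet \(z\).

No invariant of order \(m\) is missed: \emph{if \(\II_m[C]\) vanishes at a point, so does every local gauge invariant of order at most \(m\).} This is the linear form of the reduction to normal coordinates \cite{VT}.

To prove it, subtract a gauge transformation so that \(\delta\JJ_m[C]=0\) at the point. Suppose that the derivatives of \(C\) of order less than \(k\) vanish there, with \(0\le k\le m\). Then at the point \(\delta\nabla^kT=\partial^k\Lambda\) and, for \(k\ge1\), \(\delta\nabla^{k-1}R_{\mu\nu}=\partial^{k-1}(\partial_\mu\Sigma_\nu-\partial_\nu\Sigma_\mu)\). So \(\partial^k\Lambda=0\), and \(\partial^k\Sigma\) is symmetric in all its lower indices. A gauge transformation that is a homogeneous polynomial of degree \(k+2\) removes \(\partial^k\Sigma\). Its first jet is zero, so \(\delta\JJ_m\) is unchanged at the point. By induction, \(C\) agrees with a pure gauge perturbation through order \(m\), which proves the claim.

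Consequently, \(m_*\) is the least \(m\) for which \(\II_m\) is complete.

\subsection{The obstruction one-form}
\label{sec:omega}

Let \(m\ge1\), and suppose that \(\II_m[C]=0\) on a simply connected open set. The rank is constant, so there is a smooth section \(z\) of \(E\) with \(\pounds_z\JJ_m=\delta\JJ_m[C]\). Define the \(E\)-valued one-form
\begin{equation}
\omega=\DD z-(0,\Sigma).
\end{equation}
Since \(\delta(\nabla_\mu J)=\nabla_\mu\delta J-\Sigma_\mu\cdot J\), Eq.~\eqref{eq:leibniz} gives
\[
\pounds_{\omega_\mu}J=\nabla_\mu(\pounds_zJ-\delta J)-(\pounds_z\nabla J-\delta\nabla J)_\mu .
\]
The right-hand side vanishes for \(J\) in \(\JJ_{m-1}\), so \(\omega\) takes values in \(V_{m-1}\). By Eq.~\eqref{eq:curv} and the symmetry of \(\Sigma\), it is closed:
\begin{equation}
\DD_\mu\omega_\nu-\DD_\nu\omega_\mu=(0,\pounds_zR_{\mu\nu}-\delta R_{\mu\nu})=0 .
\end{equation}

\emph{If \(\omega\) takes values in \(\KK\), then \(C\) is pure gauge.} Indeed, write \(\omega=\omega^ak_a\), where the \(k_a\) are the jets of a basis of Killing fields. As \(\DD k_a=0\), each \(\omega^a\) is closed, and so \(\omega^a=\dd\varphi^a\). The section \(z'=z-\varphi^ak_a\) satisfies \(\DD z'=(0,\Sigma)\) and \(\pounds_{z'}T=\pounds_zT=\Lambda\). These are Eqs.~\eqref{eq:gauge}.

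\subsection{Gaining one derivative}
\label{sec:gain}

The last criterion applies directly when \(V_{m-1}=\KK\), but the resulting order is not always optimal. The improvement comes from the closedness of \(\omega\). A related mechanism is used for locally symmetric metrics in Ref.~\cite{CELM}.

Let \(\omega\) be closed with values in \(V_k\), and let \(J\) be in \(\JJ_k\). Apply Eq.~\eqref{eq:leibniz} to \(\pounds_{\omega_\nu}J=0\) and skew-symmetrise. This gives
\begin{equation}
(\pounds_{\omega_\mu}\nabla J)_\nu=(\pounds_{\omega_\nu}\nabla J)_\mu .
\label{eq:codazzi}
\end{equation}
We claim that \emph{if \(N_k\) is split, then \(\omega\) takes values in \(Z_k\) modulo \(\KK_0\).}

Write \(\ell_\mu\) for the operator \(\ell\) of the jet \(\omega_\mu\). Because \(N_k\) is split, the map \((u,v)\mapsto\pounds_{(u,v)}\JJ_k\) is injective. It also commutes with rotations. For \((\mu,\nu)=(i,j)\), Eqs.~\eqref{eq:key} and \eqref{eq:codazzi} therefore give
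\[
(\ell_ig)s_{jl}=(\ell_jg)s_{il},\qquad (\ell_ih)\delta^l_j=(\ell_jh)\delta^l_i ,
\]
so that \(\ell_ig=\ell_ih=0\).

For \((\mu,\nu)=(i,t)\), the left-hand side of Eq.~\eqref{eq:codazzi} is an isotropic tensor for each fixed \(i\), since \(\omega_i\) is split. The right-hand side is \(-\pounds_{[\ell_tg,\ell_th]_i}J\). So the pair of vectors \([\ell_tg,\ell_th]_i\) is invariant under rotations, and must vanish. This proves the claim.

\section{Gauge invariance}

\subsection{Completeness}
\label{sec:complete}

We now show that \(\omega\) is \(\KK\)-valued in each of the following cases.

\emph{Order three, on every background.} Here \(\omega\) takes values in \(V_2\). On symmetric and Newtonian backgrounds \(V_2=\KK\). On split backgrounds \(N_2\) is split, and Sec.~\ref{sec:gain} with Eq.~\eqref{eq:Z} gives the result.

\emph{Order two, outside (F1)--(F3).} Here \(\omega\) takes values in \(V_1\). This equals \(\KK\) on symmetric backgrounds, and on Newtonian ones outside (F3). If \(q\), \(w\) or \(gp\) is nonzero, then \(N_1\) is split, and \(Z_1=\KK/\KK_0\) outside (F2). The only remaining backgrounds have \(w=p=q=0\), \(\chi\ne0\), \(\kappa\ne0\) and constant \(bc^2/\chi^2\). They are treated in Appendix \ref{app:upper}.

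\emph{Order one, if \(pq\,(h/p)^{\boldsymbol\cdot}\ne0\).} Here \(N_0\) is split, so \(\omega\) takes values in \(Z_0\) modulo \(\KK_0\). For a jet in \(Z_0\), the condition \(\ell(h/p)=0\) gives \(\alpha=0\). Then \(\ell p=0\) gives \(\alpha_1=0\), and \(\ell q=0\) gives \(\theta=0\). So \(Z_0=0\).

\subsection{Minimality}
\label{sec:minimal}

Two components of Eq.~\eqref{eq:gauge} are ordinary differential equations in time \cite{CGMR},
\begin{equation}
\Sigma_t{}^t{}_t=\ddot\alpha,\qquad \Sigma_t{}^i{}_t=\ddot X^i+2h\dot X^i .
\label{eq:ode}
\end{equation}
Let \(C\) be obtained by varying one of \(g,h,q\) by a smooth function of time that is zero for \(t\le t_0\) and positive for \(t>t_0\). This perturbation is not pure gauge near any point with \(t=t_0\). Indeed, if \(C=\pounds_\xi\Gamma\), then \(\xi\) is Killing for \(t<t_0\). Killing fields extend over the regular slab, so we may subtract one and assume that \(\xi=0\) for \(t<t_0\). Since \(\Sigma_t{}^\lambda{}_t=0\), Eq.~\eqref{eq:ode} gives \(\xi=0\) for \(t>t_0\) too, a contradiction.

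For such a perturbation, \(\delta\JJ_m\) is obtained by varying the coefficients \(\phi\) of \(\JJ_m\). Hence \(\II_m[C]=0\) whenever at each time some split jet solves \(\ell\phi=\delta\phi\) for all of them. This gives four lower bounds.
\begin{enumerate}
\item On any background, varying \(g\) gives \(\II_0[C]=0\). So \(m_*\ge1\).
\item If \(p=q=0\), vary \(g\). The coefficients of \(\JJ_1\) are combinations of \(b,c,w\). The map \((\alpha,\alpha_1,\theta)\mapsto(\ell b,\ell c,\ell w)\) has determinant \(-4bw^2(c/w)^{\boldsymbol\cdot}\). When this is nonzero, \(m_*\ge2\).
\item In (F2), vary \(\psi\). The coefficients of \(\JJ_2\) are polynomials in \(\psi,\dot\psi,\ddot\psi\). The map \((\alpha,\alpha_1,\theta)\mapsto(\ell\psi,\ell\dot\psi,\ell\ddot\psi)\) is invertible, because \(N_2=0\). So \(m_*\ge3\).
\item In (F3), vary \(h\). The coefficients of \(\JJ_2\) are multiples of \(b\) and \(\dot b\). The map \((\alpha,\alpha_1)\mapsto(\ell b,\ell\dot b)\) has determinant \(3\dot b^2-2b\ddot b\ne0\). So \(m_*\ge3\).
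\end{enumerate}
The bound \(m_*\ge3\) for (F1) is proved in Appendix \ref{app:lower}.

\subsection{Summary: the minimal order}
\label{sec:summary}

We have obtained the main result. \emph{On a regular slab of any cosmological connection, the invariants \(\II_3\) are complete. The least order \(m_*\) of a complete set of local gauge invariants is given by Tab.~\ref{tab:order}, and is attained by \(\II_{m_*}\).}

\begin{table}[htbp]
\caption{\label{tab:order}Least differential order of a complete set of local gauge invariants.}
\begin{tabular}{l|c}
Background & \(m_*\)\\ \hline
\(pq\,(h/p)^{\boldsymbol\cdot}\ne0\) (generic with torsion) & \(1\)\\
\(p=q=0\), \(bw\,(c/w)^{\boldsymbol\cdot}\ne0\) (generic torsion-free) & \(2\)\\
(F1), (F2), (F3) & \(3\)\\
all others & \(1\) or \(2\)
\end{tabular}
\end{table}

As an example, take the Levi-Civita connection of a Friedmann universe, with \(g=a\dot a\) and \(h=\dot a/a\). Then \(b=\ddot a/a\), and the Einstein equations give \(c/w=-2\varrho/[3(\varrho+\Pi)]\), where \(\varrho\) and \(\Pi\) are the total density and pressure. So \(m_*=2\) wherever \(\ddot a\ne0\) and the equation of state evolves, as in the \(\Lambda\)CDM model.

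\subsection{Explicit form in the generic cases}

In the first two rows of Tab.~\ref{tab:order}, the jet \eqref{eq:jet} of a gauge transformation can be recovered locally from \(C\). Call the result \(\hat z[C]\). The minors \eqref{eq:I} may then be replaced by
\begin{equation}
\delta\JJ_{m_*}[C]-\pounds_{\hat z[C]}\JJ_{m_*}.
\label{eq:explicit}
\end{equation}
These expressions are gauge invariant. Their vanishing implies \(\II_{m_*}[C]=0\), so they are complete. Below, angle brackets denote the symmetric traceless part.

With torsion, we use Eq.~\eqref{eq:LQ} together with the transformation rules
\[
\Lambda_t{}^t{}_i=pu_i,\qquad \Lambda_t{}^i{}_i=-3\,\ell p,\qquad
\Sigma_t{}^j{}_i=D_iv^j+(\ell h)\delta^j_i .
\]
Put \(L^{lk}=\frac12\varepsilon^{ilj}\Lambda_i{}^k{}_j\). Then
\begin{equation}
\begin{gathered}
\hat u_i=\frac{\Lambda_t{}^t{}_i}{p},\qquad
\hat v^k=\frac{\varepsilon^{k}{}_j{}^i\Lambda_t{}^j{}_i}{2q},\qquad
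\hat e_{ij}=-\frac{L_{\langle ij\rangle}}{2q},\\
\hat\alpha=\frac{p(\Sigma_t{}^i{}_i-D_i\hat v^i)+h\Lambda_t{}^i{}_i}{3(p\dot h-h\dot p)},\qquad
\hat\alpha_1=-\frac{\Lambda_t{}^i{}_i+3\dot p\hat\alpha}{3p},\qquad
\hat\theta=\frac{L^k{}_k-3\dot q\hat\alpha}{3q}.
\end{gathered}
\end{equation}

Without torsion, we use Eqs.~\eqref{eq:LW} and \eqref{eq:LB}. Put \(\Xi_{ij}=3\,\delta W_{t(i}{}^t{}_{j)}/2w\). Then
\begin{equation}
\begin{gathered}
\hat u_i=\frac{s^{jl}\delta W_{ij}{}^t{}_l}{2w},\qquad
\hat v_i=\frac{3\,\delta W_{ti}{}^t{}_t}{2w},\qquad
\hat e_{ij}=\frac{\Xi_{\langle ij\rangle}}2,\\
\hat\alpha=\frac{s^{ij}[\delta P_{ij}-(c+w/3)\Xi_{ij}]}{3w\,(c/w)^{\boldsymbol\cdot}},\qquad
\hat\alpha_1=-\frac{\delta P_{tt}+\dot b\hat\alpha}{2b},\qquad
\hat\theta=\frac{\Xi^k{}_k}6-\frac{\dot w\hat\alpha}{2w}.
\end{gathered}
\end{equation}
In both cases \(\hat z\) is of first order in \(C\), so Eq.~\eqref{eq:explicit} has order \(m_*\). Also, \(\hat\alpha=0\) is a local gauge condition that fixes the time slicing with no residual freedom.

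\subsection{Crossing singular times}
\label{sec:global}

Realistic backgrounds are not regular at all times. For example, \(b\) changes sign at the onset of acceleration. Suppose that \(g,h,p,q\) are analytic on \(I\). The ranks \(r_m\) are then the same on all regular slabs, and Eq.~\eqref{eq:I} defines \(\II_m\) on all of \(M\).

\emph{Let \(m=3\), or let \(m\) be a lower order for which Sec.~\ref{sec:complete} gives completeness. A smooth perturbation is pure gauge on \(M\) if and only if \(\II_m[C]=0\) on \(M\). The generator is unique up to the \(d\) Killing fields of Tab.~\ref{tab:sym}.}

Only the ``if'' part needs proof. The singular times are discrete, and each slab between them is simply connected. Solve \(C=\pounds_\xi\Gamma\) on one slab, and extend \(\xi\) smoothly to \(M\) by the linear equations \eqref{eq:ode}. On an adjacent slab, beyond a singular time \(t_0\), we have \(C=\pounds_{\xi'}\Gamma\) for some \(\xi'\). There the difference \(\eta=\xi-\xi'\) solves the homogeneous form of Eq.~\eqref{eq:ode}. It therefore extends to \(M\) as
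\[
\eta=[\alpha_0(x)+t\,\alpha_*(x)]\,\partial_t+X_0(x)+\zeta(t)X_*(x),
\qquad \ddot\zeta+2h\dot\zeta=0,
\]
with \(\zeta\) analytic. Thus \(\pounds_\eta\Gamma\) is analytic in \(t\) at each fixed \(x\).

On the second slab \(\pounds_\eta\Gamma\) equals \(\pounds_\xi\Gamma-C\), which is smooth on \(M\) and vanishes on the first slab. Hence all time derivatives of \(\pounds_\eta\Gamma\) vanish at \(t_0\), and so \(\pounds_\eta\Gamma=0\). It follows that \(C=\pounds_\xi\Gamma\) on both slabs, and by induction on all of \(M\). Taking \(C=0\) shows that the Killing fields of a slab extend to \(M\), which gives the statement on uniqueness.

Analyticity cannot be replaced by smoothness. Take \(\kappa=1\), \(g=p=q=0\) and \(h=e^{-1/t^2}\). By Tab.~\ref{tab:sym}, \(d=6\) on both sides of \(t=0\). Let \(C=0\) for \(t\le0\), and \(C=\pounds_{\partial_t}\Gamma\) for \(t>0\). This perturbation is smooth, and it is pure gauge on each side. By continuity, every local gauge invariant vanishes on it. A generator would need \(\alpha=0\) for \(t<0\) and \(\alpha=1\) for \(t>0\), so none exists near \(t=0\).

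\section{Discussion and conclusions}

We have given a local test that decides whether a perturbation of a cosmological connection is a change of coordinates. It involves all \(64\) components, and needs neither a metric nor a Helmholtz decomposition. It therefore applies equally to the homogeneous and low-multipole modes, for which that decomposition is ambiguous. The order of the test is optimal, and the remaining ambiguity in the generator is given by Tab.~\ref{tab:sym}.

The order depends on the geometry. Generic torsion singles out a splitting into space and time without any derivative, and first-order invariants then suffice. Third derivatives are needed only when the connection is torsion-free and projectively flat, as in (F1) and (F3), or belongs to (F2). In those cases there are physical perturbations that no invariant of second order detects.

Our results concern linear perturbations without matter fields. We have not minimised the number of components in a complete set, and we have not separated orders one and two in the last row of Tab.~\ref{tab:order}. A natural next step is to write the linearised equations of a specific affine model in terms of Eq.~\eqref{eq:explicit}.

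\appendix

\section{Projectively flat backgrounds}

Let \(w=p=q=0\) and \(\chi\neq0\). Then \(\JJ_2\) is equivalent to the pair \((P,F)\). Put \(U=c/\chi\), and define three functions of weight zero,
\begin{equation}
\beta=U^2b,\qquad S=2\beta-U^3\dot b,\qquad G=\frac{g}{Uc}\ne0 .
\end{equation}
A prime denotes \(\dd/\dd\tau=U\,\dd/\dd t\). From Eq.~\eqref{eq:F} and \(\dot g=c+gh\) we obtain
\begin{gather}
Uh=G\beta-1,\qquad U'/U=GS-1,\qquad c'/c=2G\beta-1,\qquad \kappa/c=1+G-G^2\beta,
\label{eq:recon}\\
\beta'=S(2G\beta-1),\qquad G'=1+G-G^2(\beta+S).
\label{eq:system}
\end{gather}

Conversely, take any solution of Eq.~\eqref{eq:system} with \(G\neq0\). Define \(U,c,h,\kappa\) by Eq.~\eqref{eq:recon}, and put \(g=GUc\) and \(\dd t=U\dd\tau\). Differentiation gives
\[
\kappa'=0,\qquad \dot g=c+gh,\qquad U^2(\dot h+h^2)=\beta,\qquad U^3\dot b=2\beta-S ,
\]
and then \(gb-hc=c/U\). So every such solution defines a background of the present type.

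Consider the frame made of \(U\partial_t\) and \(|c|^{-1/2}\) times an orthonormal frame of \(s\). In it the components of \(\JJ_2\) depend only on \(\beta\), \(S\) and the sign of \(c\). By Eq.~\eqref{eq:spatial}, the function \(G\) appears at the next order,
\begin{equation}
\nabla_lF_{ijk}=-3c^2G\,s_{l(i}s_{jk)} .
\label{eq:DF}
\end{equation}

\subsection{Order two is complete if \(\kappa\ne0\) and \(\beta\) is constant}
\label{app:upper}

Suppose that \(\II_2[C]=0\), so that \(\omega\) is closed and \(V_1\)-valued. By Eq.~\eqref{eq:LB}, a jet in \(N_1\) has \(e=0\), \(cv=bu\) and \(\ell b=\ell c=0\). It acts on \(F\) by
\[
(\pounds_zF)_{ijk}=3\chi u_{(i}s_{jk)},\quad
(\pounds_zF)_{tij}=(\ell\chi)s_{ij},\quad
(\pounds_zF)_{tti}=\frac{S}{U^3}u_i,\quad
(\pounds_zF)_{ttt}=-\ell\dot b .
\]
Equation \eqref{eq:codazzi} with \(J=P\) says that \((\pounds_{\omega_\mu}F)_{\nu\rho\sigma}\) is totally symmetric. Let \(u_{\mu|i}\) be the \(u\)-part of \(\omega_\mu\).

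Exchange \(l\) and \(i\) in the \(lijk\) component. Contraction with \(s^{jk}\) shows that \(u_{l|i}\) is symmetric, and contraction with \(s^{ik}\) then shows that it is pure trace. The \(tijk\) component reads \(3\chi u_{t|(i}s_{jk)}=(\ell_i\chi)s_{jk}\), which forces both sides to vanish. Together with the \(ttij\) component, we find
\begin{equation}
u_{l|i}=x\,s_{li},\qquad u_{t|i}=0,\qquad \ell_i\chi=0,\qquad \ell_t\chi=xS/U^3,
\label{eq:x}
\end{equation}
for some function \(x\). Since \(\beta'=0\), Eq.~\eqref{eq:system} leaves two cases.

If \(S\ne0\), then \(2G\beta=1\). So \(b\ne0\), and \(G\) and \(S\) are constant. The relations \(\ell b=\ell c=\ell\beta=\ell S=0\) give \(\ell\chi=\ell\dot b=0\) on \(N_1\). Hence \(x=0\), and \(\omega\) is \(V_2\)-valued.

If \(S=0\), then \(\ell_\mu\chi=0\) for all \(\mu\), and \(\dot b=2b\chi/c\) gives \(\ell_\mu\dot b=0\). So \(\omega\) is \(V_2\)-valued as soon as \(x=0\). Let \(z_0\) be the split jet \eqref{eq:z0} with \(Y=c\). It annihilates \(c,U,\beta,S\), so it lies in \(V_2\), and it has
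\[
\ell g=Uc\,G'=U\kappa\ne0 .
\]
By Eqs.~\eqref{eq:leibniz} and \eqref{eq:key}, the \(u\)-part of \(\DD_lz_0\) is \(U\kappa\,s_{li}\). Replace \(z\) by \(z-xz_0/(U\kappa)\). This preserves \(\pounds_z\JJ_2=\delta\JJ_2[C]\), and the new form \(\omega\) satisfies Eq.~\eqref{eq:x} with \(x=0\).

In both cases \(\omega\) is closed and \(V_2\)-valued. By Sec.~\ref{sec:gain} and Eq.~\eqref{eq:Z}, it is \(\KK\)-valued, and so \(C\) is pure gauge.

\subsection{Order two is incomplete on (F1)}
\label{app:lower}

We deform \(G\), keeping \(\beta(\tau)\) and \(S(\tau)\) fixed and allowing a lapse \(n_\epsilon\):
\begin{equation}
\beta'=n_\epsilon S(2G_\epsilon\beta-1),\qquad
G_\epsilon'=n_\epsilon\big[1+G_\epsilon-G_\epsilon^2(\beta+S)\big],\qquad
G_\epsilon(\tau_0)=G(\tau_0)+\epsilon .
\end{equation}
If \(\beta'\ne0\), the first equation determines \(n_\epsilon\), and the second is an ordinary differential equation for \(G_\epsilon\). If \(\beta\) is constant, then \(\kappa=0\) by the definition of (F1). In that case \(1+G-G^2\beta=0\), so \(G\) is constant and \(S=0\), and we take \(n_\epsilon=1\).

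Either way we obtain a solution of Eq.~\eqref{eq:system} in the time \(\int n_\epsilon\,\dd\tau\). This gives a smooth family of connections \(\Gamma_\epsilon\) on a fixed small chart \((\tau,x^i)\), with \(\Gamma_0=\Gamma\). The spatial curvature is allowed to depend on \(\epsilon\). Let \(C=\dd\Gamma_\epsilon/\dd\epsilon\) at \(\epsilon=0\).

In the normalised frames, the components of \(\JJ_2\) do not depend on \(\epsilon\). Hence \(\delta\JJ_2[C]=\pounds_z\JJ_2\), where \(z=(0,A)\) describes the variation of the frame. Therefore \(\II_2[C]=0\).

Suppose that \(C\) were pure gauge near a point with \(\tau=\tau_0\), with generator of jet \(z'\). Then \(z'-z\) lies in \(V_2\), so it is split and annihilates \(c\) and \(\beta\). Comparing the variation of Eq.~\eqref{eq:DF} with its Lie derivative, this jet must satisfy
\[
\alpha\dot\beta=0,\qquad \alpha\dot G=\dd G_\epsilon/\dd\epsilon=1
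\qquad\text{at }\tau=\tau_0 .
\]
This is impossible, since either \(\dot\beta\ne0\) or \(\dot G=0\). Hence \(C\) is not pure gauge, and \(m_*=3\).

\end{document}
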